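\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The cube root phenomenon for lozenge tilings]{The cube root phenomenon for lozenge tilings of hexagons with holes on three axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu and Fischer conjectured that the number of lozenge tilings of a hexagon with a core and three satellites removed is a simple product times the cube of the number of its cyclically symmetric tilings. We prove this conjecture. More generally, we prove such a formula for hexagons with any number of triangular holes along their three symmetry axes, subject to a rule on parities and orientations. In this generality the two counts themselves no longer factor. The same method gives a cube root formula for centrally symmetric tilings, and a product formula for the number of tilings of three families of hexagons with four holes.
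\end{abstract}

\maketitle

\section{Introduction}
A central problem in the enumeration of lozenge tilings is to find and explain product formulas for hexagons with holes. Ciucu, Eisenk\"olbl, Krattenthaler and Zare \cite{CEKZ} settled the case of one central triangular hole, and Ciucu \cite{C1} treated triangular holes along one symmetry axis. Sometimes only a ratio of tiling counts is a product. Ciucu \cite{C2} discovered that for fern-cored hexagons the normalized number of centrally symmetric tilings is the square root of the normalized number of all tilings. Byun \cite{B1} proved this for any number of collinear ferns, and later \cite{B2} determined the effect of flipping holes that lie on three lattice lines. These results compare two regions whose holes hang on the same lattice lines.

Holes lying on three symmetry axes have proved to be much harder. In 1999 Ciucu observed that a hexagon with three symmetrically placed triangular holes (satellites) seems to have a product formula, and in 2010 that a fourth hole (the core) can be added at the center; see the account in \cite{CF}. Lai and Rohatgi \cite{LR} enumerated the cyclically symmetric tilings of these regions. Ciucu and Fischer \cite{CF} then conjectured that the number of all tilings is an explicit multiple of the cube of that number. They gave a proof for empty satellites, checked a leading coefficient for satellites of even side, and showed that the conjecture determines the asymptotic correlation of the four holes. To our knowledge, no proof of the general case has appeared.

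In this paper we prove the conjecture of Ciucu and Fischer, for satellites of both parities. We show that it is an instance of a cube root phenomenon which holds for arbitrarily many holes on the three axes, and whose proof does not require evaluating either count. We also prove a version for centrally symmetric tilings. Finally, we give a product formula for the regions of Ciucu and Fischer and for two further families, in which the core and the satellites have opposite orientations.

\section{Statement of Main Results}
We draw the triangular lattice with one family of lines horizontal. For a region $R$, let $M(R)$ be the number of its lozenge tilings. We write $M_r$, $M_\odot$ and $M_|$ for the numbers of tilings invariant under the $120^\circ$ rotation, the $180^\circ$ rotation and the reflection in the vertical axis. Two subscripts impose both symmetries.

Let $a\geq0$, $c\geq1$ and $N=a+3c$. Let $T_N$ be the up-pointing lattice triangle of side $N$, and let $\ell$ be its vertical axis. Number its rows $0,1,\dots,N-1$ from the bottom, and call the lower boundary line of row $x$ \emph{level $x$}. The \emph{core} is the central up-pointing triangle of side $a$, whose base is at level $c$. Removing triangles of side $n\leq N/2$ from the three corners of $T_N$ leaves a hexagon whose sides are alternately $n$ and $N-2n$. Choose any number of lattice triangles in this hexagon, each symmetric about $\ell$, and call them \emph{satellites}. Let $R$ be the hexagon with the core, the satellites and their images under the $120^\circ$ rotations removed. We assume that all removed triangles, including the corners, have disjoint interiors. From now on, the word satellite refers only to the triangles on $\ell$.

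We say that $R$ is \emph{admissible} if the following two conditions hold (see Figure \ref{fig}).
\begin{enumerate}
\item Among the core and the satellites, at most one triangle has odd side. If this \emph{odd triangle} is a satellite, it lies below the core, and it may point up or down.
\item A satellite of even side points down if it lies below the odd triangle, and points up otherwise.
\end{enumerate}
Thus the even holes point away from the odd one. A similar rule appears for a single axis in \cite{C1}. The parity of $n$ is arbitrary.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.2]
\foreach \r in {0,120,240}{
\begin{scope}[rotate=\r]
\draw[thick] (-7,-9.238)--(7,-9.238) (-4.5,10.681)--(4.5,10.681);
\draw[dotted] (0,-9.238)--(0,10.681);
\fill (-1,4.619)--(1,4.619)--(0,6.351)--cycle;
\fill (-0.5,-3.175)--(0.5,-3.175)--(0,-2.309)--cycle;
\fill (-1,-5.774)--(1,-5.774)--(0,-7.506)--cycle;
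\end{scope}}
\fill (-1,-0.577)--(1,-0.577)--(0,1.155)--cycle;
\begin{scope}[shift={(30,0)}]
\foreach \r in {0,60,...,300}{
\begin{scope}[rotate=\r]
\draw[thick] (-6,10.392)--(6,10.392);
\draw[dotted] (0,0)--(0,10.392);
\fill (-1,3.464)--(1,3.464)--(0,5.196)--cycle;
\fill (-1,6.928)--(1,6.928)--(0,8.660)--cycle;
\end{scope}}
\end{scope}
\end{tikzpicture}
\caption{Left: an admissible region with $N=32$, $n=9$, $a=2$, $s=7$, $Q=\{2,3,8,9\}$ and $U=\{16,17\}\cup\{23,\dots,31\}$. Right: a region of Theorem \ref{T2} with $m=6$ and $I=\{1,2,4,6\}$.}\label{fig}
\end{figure}

Let $s$ be the level of the horizontal side of the odd triangle, and let $s=0$ if there is no odd triangle. Let $U$ be the set of rows met by the top corner or by a satellite above the core. Let $Q$ consist of the rows met by a down-pointing satellite, together with the rows $x$, $s\leq x<c$, met by no satellite. All congruences between integers below are modulo $2$. For $d\in\{N-1,N-2\}$ put
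\begin{equation}\label{defX}
X_d=\{x\in Q: x\equiv d\}\cup\{x: 0\leq x<s,\ x\not\equiv d\}
\end{equation}
and
\begin{equation}\label{deflambda}
\lambda_d=\frac{\prod_{x\in X_d}(d-3x)}{\prod_{x\in U,\ x\equiv d}(3x-d)}.
\end{equation}
Every factor here is positive. Up to a common scale, it is the distance from the horizontal line through the center to the centroid of a unit triangle in row $x$. This triangle points up for $d=N-1$ and down for $d=N-2$.

\begin{thm}\label{T1}
For every admissible region $R$,
\begin{equation}\label{main}
M(R)=\left(\frac{\lambda_{N-1}}{\lambda_{N-2}}\right)^{2}M_r(R)^3.
\end{equation}
If $n$ is even and there is no odd triangle, then also
\begin{equation}\label{refl}
M_|(R)=\frac{\lambda_{N-1}}{\lambda_{N-2}}\,M_r(R)\,M_{r,|}(R).
\end{equation}
\end{thm}

For the regular hexagon of side $2$ we have $N=6$, $\lambda_5=1/5$ and $\lambda_4=1/2$, so \eqref{main} reads $20=(2/5)^2\cdot5^3$. Already with two satellites, $M(R)$ and $M_r(R)$ can have irreducible quadratic factors (Remark \ref{notround}).

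Let $a$ be even and $0\leq k\leq n/2$. The region $S_{n,a,b,k}$ of Ciucu and Fischer is the admissible region with $c=n+b$ and one up-pointing satellite of side $b$, separated by $2k$ rows from the core above it. It has tilings by \cite[Theorem 2.1]{LR}. The following statement is \cite[Conjecture 1]{CF}.

\begin{cor}\label{CFcor}
For all non-negative integers $n,a,b,k$ with $a$ even and $k\leq n/2$,
\begin{equation}\label{CFeq}
\frac{M(S_{n,a,b,k})}{M_r(S_{n,a,b,k})^3}
=\frac{M(S_{n,a,b,0})}{M_r(S_{n,a,b,0})^3}
\left[\prod_{i=1}^k\frac{(a+6i-4)(a+3b+6i-2)}{(a+6i-2)(a+3b+6i-4)}\right]^2.
\end{equation}
\end{cor}

Consequently the asymptotic formula for the correlation of the four holes in \cite[Theorem 2]{CF} holds unconditionally. The second family of \cite{CF} and \cite{LR}, which has one even satellite above a core of any size, is admissible as well.

The next theorem concerns central symmetry. In a regular hexagon of side $2m$, the upper half of $\ell$ is the union of the long diagonals of $m$ lozenges. Call them $L_1,\dots,L_m$, starting from the center.

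\begin{thm}\label{T2}
From a regular hexagon of side $2m$, remove any number of up-pointing triangles of even side that are symmetric about $\ell$ and lie above the center, together with their images under the $60^\circ$ rotations. Assume that the removed triangles have disjoint interiors. Let $R$ be the resulting region and let $I=\{i:L_i\subset R\}$. Then
\begin{equation}\label{central}
M_\odot(R)=M_{r,\odot}(R)^3\prod_{i\in I}\left(\frac{3i-1}{3i-2}\right)^2.
\end{equation}
\end{thm}

Finally, consider an admissible region with exactly one satellite, which has side $b$ and lies below the core, in the rows $x_1\leq x<x_2$. There are three families of such regions. With $x$ running over non-negative integers, their sets $X_d$ are as follows.
\begin{center}
\begin{tabular}{lll}
core & satellite & $X_d$\\ \hline
even & up, any $b$ & $\{x<x_1: x\equiv d+b\}\cup\{x_2\leq x<c: x\equiv d\}$\\
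even & down, $b$ odd & $\{x<x_2: x\not\equiv d\}\cup\{x_1\leq x<c: x\equiv d\}$\\
odd & down, $b$ even & $\{x<c: x\not\equiv d\}\cup\{x_1\leq x<x_2: x\equiv d\}$
\end{tabular}
\end{center}
The first family is $S_{n,a,b,k}$. For $a>0$ the other two do not seem to have been considered before. In every case $X_d$ is a disjoint union
\begin{equation}\label{twoprog}
X_d=\{\epsilon,\epsilon+2,\dots,\epsilon+2l-2\}\cup\{p,p+2,\dots,p+2k-2\},\qquad\epsilon\in\{0,1\},
\end{equation}
where $\epsilon,l,p,k$ may depend on $d$. Put $\alpha=(d-\epsilon)/2$ and
\begin{gather*}
W(x)=\frac{\Gamma(\frac{x-\epsilon}{2}+1)}{x!\,\Gamma(\frac{d-x}{2}+\epsilon)},\qquad
\gamma_j=\frac{\Gamma(d+\epsilon-2j)\,\Gamma(\alpha+1-2j)}{2^{\epsilon}\,\Gamma(d-3j)\,\Gamma(\alpha+\epsilon-j)},\\
G_j(x,x')=\frac{\Gamma(\frac{d+x}{2}-2j)\,\Gamma(\frac{d-x'}{2}-j)}{\Gamma(\frac{d-x}{2}+1-\epsilon-2j)\,\Gamma(\frac{x'-\epsilon}{2}+1-j)}.
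\end{gather*}
Let $F_d$ be the absolute value of
\begin{equation}\label{defF}
\begin{aligned}
&\prod_{x\in X_d}W(x)\prod_{j=0}^{l-1}\gamma_jG_j(\epsilon+2j,\epsilon+2j)\prod_{j=l}^{l+k-1}\gamma_jG_j(p,p+2k-2)\\
&\cdot\prod_{0\leq i<j<k}(j-i)(\alpha-2l-i-j)\left(\tfrac{d-p}{2}+\epsilon+i-2j\right)\left(\tfrac{d-3p}{2}-i-2j\right).
\end{aligned}
\end{equation}
For any of our regions, let $\nu$ be the sum of the sides of the down-pointing satellites.

\begin{thm}\label{T3}
Let $R$ be a region of one of these three families, and suppose that it has a tiling. Then
\begin{equation}\label{prodformula}
M(R)=\lambda_{N-1}^2\lambda_{N-2}\left(2^{\,n-\nu}F_{N-1}F_{N-2}\right)^3
\end{equation}
and $M_r(R)=2^{\,n-\nu}\lambda_{N-2}F_{N-1}F_{N-2}$.
\end{thm}

For the first family, a product formula for $M_r$ in a different form is due to Lai and Rohatgi \cite{LR}. As an example, $S_{2,0,1,1}$ has $N=9$, $\lambda_8=1/8$, $\lambda_7=2/7$, $F_8=8$ and $F_7=7/2$. Hence $M_r=32$ and $M=6272$.

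\section{Proof of the main results}
We start from known tools. These are Kasteleyn's determinant \cite{Ka}, its factorization under a rotation as used by Jockusch \cite{J} and Kuperberg \cite{Ku}, and the description of the adjacency matrix as multiplication by a linear form, as in Cook and Nagel \cite{CN}. They express $M(R)$ as a product of three determinants, one for each cube root of unity. The new point is that each of the three splits into two blocks, and that a derivation of the polynomial ring identifies the blocks of one with the blocks of another, up to triangular matrices.

We treat the regions of Theorems \ref{T1} and \ref{T2} together. For a region of Theorem \ref{T2} we take $a=0$, $N=6m$ and $n=c=s=2m$, call all the holes on $\ell$ satellites, and define $U$, $Q$, $X_d$, $\lambda_d$ as before. In both cases $s\leq c$, and the down-pointing satellites are exactly those below level $s$. We may assume that $R$ has equally many up-pointing and down-pointing unit triangles, since otherwise all counts vanish. Put
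\[
P=U\cup(\{0,\dots,c-1\}\setminus Q).
\]
This set consists of the rows of the top corner and of the up-pointing satellites, and of the rows below level $s$ met by no satellite. The balance of $R$ says that $|P|=c+s$.

Label a unit triangle of $T_N$ by $u^xv^yw^z$ if it is separated from the southern, northeastern and northwestern sides by $x$, $y$ and $z$ lattice strips. The up-pointing triangles are then the monomials of degree $N-1$. The down-pointing ones are the monomials $\mu$ of degree $N-2$, and the neighbors of $\mu$ are $u\mu$, $v\mu$, $w\mu$. The core consists of the multiples of $(uvw)^c$. The substitution $\rho:u\mapsto v\mapsto w\mapsto u$ is a $120^\circ$ rotation, and the exchange $\sigma$ of $v$ and $w$ is the reflection in $\ell$.

Each row $x$ has exactly one unit triangle symmetric about $\ell$, and it points up if and only if $x\equiv N-1$. Of this triangle and its right neighbor, let $\beta_x$ be the up-pointing one and $\beta'_x$ the down-pointing one (we never use $\beta'_{N-1}$). For $x\equiv d$ write
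\[
\mu_{x,d}=u^x(vw)^{(d-x)/2}.
\]
Then $\beta_x=\mu_{x,N-1}$ if $x\equiv N-1$, and $\beta_x=w\mu_{x,N-2}$ if $x\equiv N$.

The lattice edges between $\beta_x$ and $\beta_x'$, for $x<s$, form a path from the bottom of $T_N$ to level $s$. We call this path and its two rotations the \emph{cuts}. Let $K$ be the matrix of adjacencies between the up-pointing and the down-pointing unit triangles of $R$, with entry $-1$ in place of $1$ when the common edge is on a cut. Each tiling $T$ contributes a term $\sgn T=\pm1$ to $\det K$. We view tilings as perfect matchings of the dual graph, so that two superimposed tilings form disjoint cycles and doubled edges.

\begin{lem}\label{sign}
Suppose that two tilings of $R$ differ along a single cycle. If $R$ is admissible, their signs are equal. In the setting of Theorem \ref{T2}, their signs differ exactly when the cycle surrounds the center.
\end{lem}

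\begin{proof}
Let the cycle have length $2j$. The signs of the two permutations differ by $(-1)^{j+1}$. By Euler's formula for the hexagonal lattice, $j+1$ has the parity of the number of unit triangles enclosed by the cycle. Those in $R$ are matched among themselves, and the corners are never enclosed. Hence $j+1$ has the parity of the number of enclosed holes of odd side.

The cycle crosses a cut an odd number of times exactly when it encloses the inner end of that cut. For admissible $R$, each cut ends on a hole of odd side, and each such hole receives one or three cuts. So the two signs cancel. In Theorem \ref{T2} all holes are even, and the three cuts end at the center.
\end{proof}

Let $\omega=e^{2\pi i/3}$. The matrix $K$ commutes with $\rho$, which acts freely on the unit triangles outside the core. For $\chi^3=1$, let $K_\chi$ be the matrix of $K$ on the vectors $\mu+\chi\rho\mu+\chi^2\rho^2\mu$, with one monomial $\mu$ from each orbit. Then
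\begin{equation}\label{split}
|\det K|=|\det K_1|\,|\det K_{\bar\omega}|^2,\qquad
|\det K_1|=\Big|\sum_{T:\ \rho T=T}\sgn T\Big|.
\end{equation}
The first identity holds because $K_\omega$ and $K_{\bar\omega}$ are complex conjugates. For the second, the terms of $\det K_1$ correspond to the invariant tilings. Up to a global sign, $\sgn T$ is the cube of the corresponding term, and so equals that term.

Let $A=\mathbb C[u,v,w]/(u+v+w)$, with homogeneous parts $A_d$. Put $t=(v-w)/2$, so that $v=t-u/2$, $w=-t-u/2$ and $A=\mathbb C[u,t]$. Let
\[
J_d=A_d/(u^c)\oplus A_d/(u^s),
\]
with the basis given by the monomials $u^xt^{d-x}$ in each summand. Define $\Psi_\chi:A_d\to J_d$ by
\[
\Psi_\chi(f)=\big(f+\chi\rho f+\chi^2\rho^2f,\ \ \chi\rho f-\chi^2\rho^2f\big),
\]
and write $\Psi=\Psi_1$. Let $\Phi_\chi$ be the square matrix with columns $\Psi_\chi(\beta_x)$, $x\in P$.

\begin{lem}\label{reduce}
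For $\chi^3=1$ we have $|\det K_\chi|=2^{-\nu}|\det\Phi_\chi|$.
\end{lem}

\begin{proof}
Put $e=u+v+w$ and $\Lambda=\mathbb Z[\rho]/(\rho^3-1)$. For $d=N-1,N-2$, let $V_d$ be the part of degree $d$ of $\mathbb Z[u,v,w]/((uvw)^c)$. It is a free $\Lambda$-module. Take as variables $g\in V_{N-2}$ and integers $p_{j,x}$, where $j\in\mathbb Z/3$ and $x\in P$. Put $p_{j,x}=0$ for $x\notin P$, let $f_j=\sum_xp_{j,x}\rho^j\beta_x$, and let $g_{j,x}$ be the coefficient of $\rho^j\beta_x'$ in $g$. Let $\mathcal K$ send these variables to
\[
h=eg-f_0-f_1-f_2\in V_{N-1},\qquad q_{j,x}=p_{j,x}-2g_{j,x}\quad(j\in\mathbb Z/3,\ x<s).
\]
With $\rho$ shifting the index $j$, this is a map between free $\Lambda$-modules of equal rank. Define $\mathcal K_\chi$ as we defined $K_\chi$; this amounts to substituting $\bar\chi$ for $\rho$. We evaluate $|\det\mathcal K_\chi|$ in two ways.

\emph{First evaluation.} For $x<s$ in $P$, use $q_{j,x}$ to eliminate $p_{j,x}$. This changes the entry between $\rho^j\beta_x'$ and $\rho^j\beta_x$ from $1$ to $-1$. For each of the $\nu$ rows $x<s$ outside $P$, expansion along $q_{j,x}$ deletes the orbit of $\beta_x'$ and gives a factor of modulus $2$. For $x\geq s$ in $P$, expansion along $p_{j,x}$ deletes the orbit of $\beta_x$.

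We have now deleted one up-pointing unit triangle from each row of the top corner and of each up-pointing satellite. Starting at the apex and going row by row, this forces all remaining lozenges of that triangle. The same holds for the down-pointing satellites. Forced lozenges contribute factors of modulus $1$, so $|\det\mathcal K_\chi|=2^\nu|\det K_\chi|$.

\emph{Second evaluation.} Units of $\mathbb Z[\omega]$ have modulus $1$. Hence we may change bases over $\Lambda$ without changing $|\det\mathcal K_\chi|$.

For a polynomial $f$, let $f^{>}$ be the sum of its terms strictly to the right of $\ell$, meaning that the exponent of $w$ exceeds that of $v$. Let $\delta_x=1$ if $\beta_x$ is to the right of $\ell$, and $\delta_x=-1$ if it is on $\ell$. The only adjacencies between the right side and its complement are the pairs $\beta_x,\beta'_x$. Therefore, modulo $u^s$,
\[
(eg)^{>}=e\,g^{>}+\sum_{x<s}\delta_xg_{0,x}\beta_x,\qquad
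2f_0^{>}=f_0+\sum_{x<s}\delta_xp_{0,x}\beta_x.
\]
We also have $f_1^{>}=0$ and $f_2^{>}=f_2$ modulo $u^s$. To see this, let $x\in P$ and $\beta_x=u^xv^yw^{y'}$, where $y\leq y'\leq y+1$. Its rotations are $u^{y'}v^xw^y$ and $u^yv^{y'}w^x$. If $y\geq c$, both vanish modulo $u^s$. If $y<c$, then $x\geq a+c\geq y'$, and $x=y'$ would require $a=0$ and $c\in U$. This is impossible, because a hole whose base contains the center overlaps its rotations. So $x>y'$, as needed. Combining these facts gives
\begin{equation}\label{rowop}
\sum_{x<s}\delta_xq_{0,x}\beta_x+2h^{>}-h=f_1-f_2\quad\text{modulo }(e,u^s).
\end{equation}
Modulo $e$, the monomial $\beta_x$ equals $\pm u^xv^{N-1-x}$ plus terms of higher order in $u$. So the $\beta_x$ with $x<s$ form a $\mathbb Z$-basis of the forms of degree $N-1$ modulo $(e,u^s)$, and likewise with $c$ in place of $s$. By \eqref{rowop} and its rotations, a change of basis over $\Lambda$ replaces the $q_{j,x}$ by $f_1-f_2$ modulo $(e,u^s)$ and its two rotated versions.

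Next, reduce $h$ modulo $(e,u^c)$, $(e,v^c)$ and $(e,w^c)$. This gives a complex
\[
0\longrightarrow V_{N-2}\stackrel{e}{\longrightarrow}V_{N-1}\longrightarrow\Lambda^c\longrightarrow0.
\]
Over any field, the cokernel of $e$ is the space of binary forms of degree $N-1$ modulo $(uvw)^c$. It has dimension $3c$, and it maps injectively to the last term because $u,v,w$ are pairwise coprime modulo $e$. The ranks of $V_{N-1}$ and $V_{N-2}$ over $\mathbb Z$ also differ by $3c$. So the complex is exact over every field, hence over $\mathbb Z$, and it splits over $\Lambda$.

In the resulting bases $\mathcal K$ is block triangular, and one diagonal block is the identity of $V_{N-2}$. Up to signs, the other block records $f_0+f_1+f_2$ modulo $(e,u^c)$, $f_1-f_2$ modulo $(e,u^s)$, and their rotated versions. Its restriction to $f_j=\chi^j\rho^jf_0$ is $\Phi_\chi$, written in the bases $\beta_x$. The passage to the bases $u^xt^{N-1-x}$ is triangular with diagonal entries $\pm1$. Hence $|\det\mathcal K_\chi|=|\det\Phi_\chi|$.
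\end{proof}

If $a$ is odd, we make a small adjustment. Then $c-1\equiv N$ and all satellites are even, so no satellite meets row $c-1$, and $c-1\in P$. The column $\Psi_\chi(\beta_{c-1})=(\pm u^{c-1}t^{N-c},0)$ has one non-zero entry. We expand along it. That is, from now on we omit $c-1$ from $P$, and replace $u^c$ by $u^{c-1}$ in the first summand of $J_d$. This does not change $|\det\Phi_\chi|$. In all cases we then have
\begin{equation}\label{pair}
x\in P\ \text{ and }\ x\equiv N\quad\Longrightarrow\quad x+1\in P.
\end{equation}
Indeed, the top row of an up-pointing triangle on $\ell$ is congruent to $N-1$, which settles the case $x\geq s$. The bottom row of a down-pointing one is congruent to $N$, which settles the case $x+1<s$. If $x+1=s$, then $s\equiv N-1$, so there is an odd triangle. It is not a down-pointing satellite since $x\in P$, and it is not the core by our adjustment. So it is an up-pointing satellite, and $s\in P$.

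Let $J_d^{\pm}$ be the $\pm1$ eigenspaces of the involution $(\sigma,-\sigma)$ of $J_d$. Since $\sigma\rho=\rho^2\sigma$, we have $\Psi(f)\in J_d^\pm$ whenever $\sigma f=\pm f$. For $d=N-1,N-2$, define two matrices with columns indexed by the $x\in P$ with $x\equiv d$:
\[
E_d\ \text{ has columns }\Psi(\mu_{x,d})\in J_d^+,\qquad
O_d\ \text{ has columns }\Psi(t\mu_{x,d})\in J_{d+1}^-.
\]
As $\sigma u=u$ and $\sigma t=-t$, they have the same row indices. These are the exponents $x\equiv d$ of $u$ in the first summand and the exponents $x\not\equiv d$ in the second.

\begin{lem}\label{key}
Suppose that $\det\Phi_1\neq0$. Then $E_{N-1}$ and $E_{N-2}$ are square, and
\begin{align*}
|\det\Phi_1|&=\lambda_{N-2}\,|\det E_{N-1}\det E_{N-2}|,\\
|\det\Phi_{\bar\omega}|&=\lambda_{N-1}\,|\det E_{N-1}\det E_{N-2}|.
\end{align*}
\end{lem}

\begin{proof}
Let $x\in P$ with $x\equiv N$. By \eqref{pair}, the monomial $u\mu_{x,N-2}=\beta_{x+1}$ also gives a column of $\Phi_\chi$. So for any constant $\kappa$ we may replace $\beta_x=w\mu_{x,N-2}$ by $(t+\kappa u)\mu_{x,N-2}$ without changing $|\det\Phi_\chi|$.

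For $\chi=1$ take $\kappa=0$. The matrix becomes block diagonal with blocks $E_{N-1}$ and $O_{N-2}$. These blocks must be square, so all four matrices $E_d$, $O_d$ are square, and
\begin{equation}\label{one}
|\det\Phi_1|=|\det E_{N-1}\det O_{N-2}|.
\end{equation}

For $\chi=\bar\omega$ take $\kappa=i\sqrt3/2$, and put $\zeta=t+\kappa u$ and $\bar\zeta=t-\kappa u$. From $\rho u=t-u/2$ and $\rho t=-t/2-3u/4$ we get $\rho\zeta=\omega\zeta$ and $\rho\bar\zeta=\bar\omega\bar\zeta$. Therefore
\[
\Psi_{\bar\omega}(\zeta f)=\zeta\,\Psi(f),\qquad\bar\zeta\,\Psi_{\bar\omega}(f)=\Psi(\bar\zeta f).
\]
Multiplication by $\bar\zeta$ is a unitriangular map $J_{N-1}\to J_N$. After we apply it, the columns become
\[
(t^2+\tfrac34u^2)\,\Psi(\mu_{x,N-2})\qquad\text{and}\qquad
\Psi(t\mu_{x,N-1})-\kappa\,\Psi(u\mu_{x,N-1}).
\]
The columns of the first kind lie in $J_N^+$, and multiplication by $t^2+\frac34u^2$ is a unitriangular map $J_{N-2}^+\to J_N^+$. A column of the second kind has the component $\Psi(t\mu_{x,N-1})$ in $J_N^-$. So the matrix is block triangular, and
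\begin{equation}\label{omega}
|\det\Phi_{\bar\omega}|=|\det E_{N-2}\det O_{N-1}|.
\end{equation}

It remains to compare $O_d$ with $E_d$. Since $u(v-w)+v(w-u)+w(u-v)=0$, there is a derivation $\partial$ of $A$ with
\[
\partial u=u(v-w),\qquad\partial v=v(w-u),\qquad\partial w=w(u-v).
\]
It commutes with $\rho$ and preserves each ideal $(u^j)$. So it maps $J_d$ to $J_{d+1}$ and commutes with $\Psi$. From $\partial u=2tu$, $\partial(vw)=-2tvw$ and $\partial t=\frac34u^2-t^2$ we obtain
\begin{align*}
\partial\mu_{x,d}&=(3x-d)\,t\mu_{x,d},\\
\partial(u^xt^{d-x})&=(3x-d)\,u^xt^{d+1-x}+\tfrac34(d-x)\,u^{x+2}t^{d-1-x}.
\end{align*}
By the first identity, $\partial E_d$ is $O_d$ with column $x$ multiplied by $3x-d$. By the second, $\partial:J_d^+\to J_{d+1}^-$ is triangular with diagonal entries $3x-d$. Thus
\[
\det O_d\prod_{\text{columns }x}(3x-d)=\det E_d\prod_{\text{rows }x}(3x-d).
\]
None of the factors $3x-d$ vanishes. Each column index $x<c$ cancels against a row index of the first summand. The remaining rows form $X_d$, and the remaining columns are the $x\in U$ with $x\equiv d$. Hence $|\det O_d|=\lambda_d|\det E_d|$, and the lemma follows from \eqref{one} and \eqref{omega}.
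\end{proof}

By \eqref{split} and Lemmas \ref{reduce} and \ref{key},
\begin{equation}\label{master}
|\det K|=\left(\frac{\lambda_{N-1}}{\lambda_{N-2}}\right)^2|\det K_1|^3.
\end{equation}
This is also true when $\det\Phi_1=0$, since both sides then vanish.

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{sign}, all tilings have the same sign. So $|\det K|=M(R)$ and $|\det K_1|=M_r(R)$, and \eqref{master} gives \eqref{main}.

For \eqref{refl} we may assume that $M(R)>0$. There are no cuts, so $K$ commutes with $\sigma$. The unit triangles of $R$ on $\ell$ pair up into lozenges, which belong to every $\sigma$-invariant tiling. We compute determinants in orthonormal bases. On the vectors with $\sigma f=-f$, the map $K$ is the adjacency matrix of the part of $R$ strictly to the right of $\ell$, so its determinant has modulus $M_|(R)$. On those vectors which also satisfy $\rho f=f$, it is the adjacency matrix of the part strictly between two consecutive half-axes, and we get $M_{r,|}(R)$. In both cases there is no cancellation, by Lemma \ref{sign}. The orthogonal complement of the second space in the first is the image of the $\omega$-eigenspace of $\rho$ under the isometry $(1-\sigma)/\sqrt2$. Hence $M_|(R)=M_{r,|}(R)\,|\det K_{\bar\omega}|$, and Lemmas \ref{reduce} and \ref{key} give \eqref{refl}.
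\end{proof}

\begin{proof}[Proof of Corollary \ref{CFcor}]
We may assume that $b>0$. Here $N=3n+a+3b$ and $c=n+b$, so $c\equiv N$ and $n\equiv N+b$. The set $U$ does not depend on $k$. We have $s=0$ for even $b$ and $s=n-2k$ for odd $b$, and in both cases
\[
X_d=\{0\leq x<n-2k:x\equiv d+b\}\cup\{c-2k\leq x<c:x\equiv d\}.
\]
Let $k$ increase from $i-1$ to $i$. In $X_{N-1}$ the element $n-2i+1$ is replaced by $c-2i+1$, and in $X_{N-2}$ the element $n-2i$ is replaced by $c-2i$. So $\lambda_{N-1}$ and $\lambda_{N-2}$ are multiplied by
\[
\frac{a+6i-4}{a+3b+6i-4}\qquad\text{and}\qquad\frac{a+6i-2}{a+3b+6i-2},
\]
respectively. Now \eqref{CFeq} follows from \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first show that
\begin{equation}\label{squares}
|\det K|=M_\odot(R)^2,\qquad|\det K_1|=M_{r,\odot}(R)^2.
\end{equation}
The argument is the usual one for the square of a Pfaffian. Let $\iota$ be the $180^\circ$ rotation, and for a tiling $T$ superimpose $T$ and $\iota T$. The cycles surrounding the center are nested, so each of them is $\iota$-invariant. Changing $T$ along the innermost one preserves the superposition and, by Lemma \ref{sign}, reverses the sign. So in $\det K$ only the tilings with no such cycle survive.

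The superposition of two centrally symmetric tilings has no such cycle either. Indeed, $\iota$ would shift the cycle by half of its length. This is an odd number of steps, because $\iota$ reverses the orientation of unit triangles. So $\iota$ would exchange the edges of the two tilings, a contradiction. In particular, all centrally symmetric tilings have the same sign.

Consider an $\iota$-invariant covering of the dual graph by disjoint cycles and doubled edges, with no cycle surrounding the center. A cycle invariant under a non-trivial rotation surrounds the center, so $\iota$ permutes the cycles freely, say in $j$ orbits. The covering arises from exactly $2^j$ tilings $T$, and from exactly $2^j$ ordered pairs of centrally symmetric tilings. Each such $T$ differs from a centrally symmetric tiling along cycles of the covering, and so has the same sign. This proves the first identity in \eqref{squares}.

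For the second, we use \eqref{split} and repeat the argument with $\rho$-invariant tilings. Each cycle surrounding the center is then also $\rho$-invariant, and the rotation group of order $6$ permutes the other cycles freely.

By \eqref{master} and \eqref{squares}, we have $M_\odot(R)=(\lambda_{N-1}/\lambda_{N-2})M_{r,\odot}(R)^3$. Let $I'=\{1,\dots,m\}\setminus I$. The set $U$ consists of the rows $c+2i-2$ and $c+2i-1$ with $i\in I'$ or $m<i\leq2m$. The set $Q$ consists of the rows $c-2i$ and $c-2i+1$ with $i\in I'$. Since $s=c$ and $N=3c$, we get
\[
\frac{\lambda_{N-1}}{\lambda_{N-2}}=\prod_{i=1}^m\frac{6i-1}{6i-5}\prod_{i=m+1}^{2m}\frac{3i-2}{3i-1}\prod_{i\in I'}\left(\frac{3i-2}{3i-1}\right)^2.
\]
As $\prod_{i=1}^{2m}\frac{3i-2}{3i-1}=\prod_{i=1}^m\frac{(6i-5)(3i-1)}{(6i-1)(3i-2)}$, the first two products together equal $\prod_{i=1}^m\big(\frac{3i-1}{3i-2}\big)^2$. This gives \eqref{central}.
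\end{proof}

For the last theorem we recall two identities. We write $(x)_j=x(x+1)\cdots(x+j-1)$. The first is Dougall's summation \cite[\S4.3]{Ba}. If $r$ is a non-negative integer and $B_1+B_2+B_3+B_4=1+2B+r$, then
\begin{equation}\label{dougall}
\begin{aligned}
&\sum_{j=0}^r\frac{B+2j}{B}\,\frac{(B)_j(-r)_j}{j!\,(1+B+r)_j}\prod_{i=1}^4\frac{(B_i)_j}{(1+B-B_i)_j}\\
&\qquad=\frac{(1+B)_r\prod_{1\leq i<i'\leq3}(1+B-B_i-B_{i'})_r}{(1+B-B_1-B_2-B_3)_r\prod_{i=1}^3(1+B-B_i)_r}.
\end{aligned}
\end{equation}
The second is Krattenthaler's determinant \cite[Lemma 3]{Kr}:
\begin{equation}\label{kratt}
\det_{0\leq i,j<k}\Big(\prod_{h=0}^{i-1}(\theta_j+a_h)\prod_{h=i}^{k-2}(\theta_j+b_h)\Big)
=\pm\prod_{0\leq i<j<k}(\theta_i-\theta_j)(a_i-b_{j-1}).
\end{equation}
Triangularizing a binomial determinant by a hypergeometric summation, as we do below, is in the spirit of Andrews and Burge \cite{AB}.

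\begin{proof}[Proof of Theorem \ref{T3}]
Since $R$ has a tiling, $\det\Phi_1\neq0$. By Lemmas \ref{reduce} and \ref{key},
\[
M_r(R)=2^{-\nu}\lambda_{N-2}|\det E_{N-1}\det E_{N-2}|.
\]
In the first summand of $J_d^+$ use the basis $\mu_{x,d}$. This change of basis is triangular with diagonal entries $\pm1$. For $x<c$, both rotations of $\mu_{x,d}$ are divisible by $u^c$, so $\Psi(\mu_{x,d})=(\mu_{x,d},0)$. After we expand along these columns, the rows of $E_d$ are indexed by $X_d$. The remaining columns come from the top corner, that is, from $\mu=u^{d-2y}(vw)^y$ with $0\leq y<|X_d|$. Note that these $\mu$ are divisible by $u^c$, and that $|X_{N-1}|+|X_{N-2}|=n$.

Let $\phi=z/2+\sqrt{1+z^2/4}$, and substitute $u=-z$, $v=\phi$, $w=-1/\phi$. Then $\mu_{x,d}$ becomes $\pm z^x$, and $t$ becomes an even power series with constant term $1$. Also $\rho\mu$ becomes $f(z)=z^y\phi^{d-3y}$, and $\rho^2\mu$ becomes $(-1)^df(-z)$. So $\rho\mu+\rho^2\mu$ and $\rho\mu-\rho^2\mu$ become twice the parts of $f$ with exponents $x\equiv d$ and $x\not\equiv d$, respectively. Let $C_y(x)$ be the coefficient of $z^x$ in $z^y\phi^{d-3y}$. We conclude that
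\begin{equation}\label{Mr}
M_r(R)=2^{\,n-\nu}\lambda_{N-2}D_{N-1}D_{N-2},\qquad
D_d=\Big|\det_{x\in X_d,\ 0\leq y<|X_d|}C_y(x)\Big|.
\end{equation}
By Theorem \ref{T1}, it remains to show that $D_d=F_d$.

Keep the set \eqref{twoprog} fixed and regard $d$ as a real variable. The entries $C_y(x)$ are polynomials in $d$. At the actual value of $d$, for $0\leq j<l+k$ and $x\in X_d$, we have $d-2j\geq N-n\geq\max(N/2,c)$. Hence $d>4j$ and $d-2j>x$. So all gamma functions in the numerators of \eqref{defF} have positive arguments, and $F_d$ is continuous there. We may therefore assume that $d$ is irrational.

Put $\xi=(d+x)/2$ and $\eta=(d-x)/2$. Since $\phi^2=1+z\phi$, Lagrange inversion gives
\[
C_y(x)=\frac{d-3y}{2}\cdot\frac{\Gamma(\xi)}{x!\,\Gamma(\eta+1)}\,\psi_y(x),\qquad
\psi_y(x)=\frac{(-x)_y(-\eta)_y}{(1-\xi)_{2y}}.
\]
Let $\tau_1=(\epsilon-x)/2$, $\tau_2=(\epsilon-\eta)/2$ and $\tau_3=(\epsilon+1-\eta)/2$. Their sum $\epsilon+\frac12-\alpha$ does not depend on $x$. We have
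\[
\psi_y(x)=4^{-y}\prod_{i=1}^3\frac{(2\tau_i-\epsilon)_y}{(1-\alpha-\tau_i)_y},
\]
and we define
\[
\varphi_j(x)=\prod_{i=1}^3\frac{(\tau_i)_j}{(1-\alpha-\tau_i)_j}=\frac{(\frac{\epsilon-x}{2})_j\,(\epsilon-\eta)_{2j}}{(1-\eta)_j\,(1-\xi)_{2j}}.
\]
With $h=\lceil(y-\epsilon)/2\rceil$ and $r=y-h$, we have $(2\tau-\epsilon)_y=2^y(\tau)_h(\tau+\frac12-\epsilon)_r$. Apply \eqref{dougall} with $B=2h-\alpha$ and $B_i=\tau_i+h$ for $i\leq3$, and multiply it by $\varphi_h$. The parameter $B_4$ does not depend on $x$, and $1+B-B_1-B_2=\tau_3+\frac12-\epsilon$, and similarly for the other pairs. So the right side is a non-zero constant multiple of $\psi_y$. Thus $\psi_y$ is a linear combination of $\varphi_h,\dots,\varphi_y$ with coefficients independent of $x$.

For $y\geq1$, only $\varphi_y$ among these functions has a pole at $\xi=2y$, that is, at $x=4y-d$. Comparing residues, we find that its coefficient is
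\[
\frac{(d-4y)_y\,(2y-d)_y\,(1+2y-d)_y}{(\frac{d+\epsilon}{2}-2y)_y\,(\epsilon+2y-d)_{2y}}=\frac{2\gamma_y}{d-3y}.
\]
This is also correct for $y=0$. Moreover,
\[
\frac{\Gamma(\xi)}{x!\,\Gamma(\eta+1)}\,\varphi_j(x)=W(x)\,G_j(x,x).
\]
Column operations therefore give
\[
D_d=\Big|\prod_{x\in X_d}W(x)\prod_{j=0}^{l+k-1}\gamma_j\cdot\det_{x\in X_d,\ 0\leq j<l+k}G_j(x,x)\Big|.
\]

Since $G_j(\epsilon+2i,\epsilon+2i)=0$ for $j>i$, the first $l$ rows contribute only their diagonal entries. What remains is the determinant of $G_{l+j}(p+2i,p+2i)$, $0\leq i,j<k$. Put $\theta_j=(l+j)(l+j-\alpha)$. The definition of $G$ gives
\begin{align*}
\frac{G_{l+j}(x+2,x')}{G_{l+j}(x,x')}&=4\theta_j+\tfrac{d+x}{2}\left(\tfrac{d-x}{2}-\epsilon\right),\\
\frac{G_{l+j}(x',x)}{G_{l+j}(x',x+2)}&=\theta_j+\left(\tfrac{x-\epsilon}{2}+1\right)\left(\tfrac{d-x}{2}-1\right).
\end{align*}
For $x=p+2h$, write these two expressions as $4(\theta_j+a_h)$ and $\theta_j+b_h$. Factor $G_{l+j}(p,p+2k-2)$ out of column $j$ and $4^i$ out of row $i$. This leaves the determinant \eqref{kratt}, in which
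\begin{align*}
\theta_i-\theta_j&=(j-i)(\alpha-2l-i-j),\\
4(a_i-b_{j-1})&=\left(\tfrac{d-p}{2}+\epsilon+i-2j\right)\left(\tfrac{d-3p}{2}-i-2j\right).
\end{align*}
Collecting the factors, we obtain $D_d=F_d$.
\end{proof}

\begin{rem}\label{notround}
Formula \eqref{Mr} holds for any number of satellites below the core. Take $n=4$, $a$ even, and two up-pointing satellites of side $2$ in the rows $0,1$ and $4,5$. For $d=N-2=a+22$ we have $X_d=\{2,6\}$ and
\[
D_d=\frac{d^2(d-2)(d-3)(d-4)(d^2-12d-4)}{46080}.
\]
So, as functions of $a$, both $M_r(R)$ and $M(R)$ contain the irreducible factor $a^2+32a+216$. Theorem \ref{T3} therefore does not extend to two satellites in general, whereas Theorem \ref{T1} holds for any number of them.
\end{rem}

\end{document}
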